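\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{tm}{Theorem}[section]
\newtheorem{proposition}[tm]{Proposition}
\newtheorem{lemma}[tm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Torsion over the $\Z_p$-extensions of $\Q$]
{Torsion over the $\Z_p$-extensions of $\Q$\\ from Mazur's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chou, Daniels, Krijan and Najman that classifies the torsion of rational elliptic curves over the $\Z_p$-extensions of $\Q$. Its only deep input is Mazur's torsion theorem, and it needs no computer.
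\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be a prime. The cyclotomic character identifies $\Gal(\Q(\zeta_{p^\infty})/\Q)$ with $\Z_p^\times$. The fixed field of the torsion subgroup $\mu\subset\Z_p^\times$ is the $\Z_p$-extension $\Q_{\infty,p}$ of $\Q$, so that
\[
\Gamma:=\Gal(\Q_{\infty,p}/\Q)=\Z_p^\times/\mu\simeq\Z_p .
\]
We write $\Q_{n,p}$ for its subfield of degree $p^n$. The field $\Q_{\infty,p}$ is real and is totally ramified at $p$. Every other prime $\ell$ is unramified in it, with Frobenius element the class of $\ell$ in $\Gamma$; see \cite[Chapter 13]{washington}.

Chou, Daniels, Krijan and Najman \cite{cdkn} found all the torsion groups that an elliptic curve over $\Q$ can have over $\Q_{\infty,p}$. We reprove their classification, which consists of three statements.

\begin{tm}\label{bigp}
For every elliptic curve $E/\Q$ and every prime $p\geq5$ we have $E(\Q_{\infty,p})_\tors=E(\Q)_\tors$.
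\end{tm}

\begin{tm}\label{p2}
As $E$ runs over the elliptic curves over $\Q$, the groups that occur as $E(\Q_{\infty,2})_\tors$ are precisely
\begin{equation}\label{list}
\begin{aligned}
\Z/N\Z, &\qquad N=1,\dots,10,12,\\
\Z/2\Z\oplus\Z/2N\Z, &\qquad N=1,\dots,4.
\end{aligned}
\end{equation}
\end{tm}

\begin{tm}\label{p3}
As $E$ runs over the elliptic curves over $\Q$, the groups that occur as $E(\Q_{\infty,3})_\tors$ are precisely those in \eqref{list}, together with $\Z/21\Z$ and $\Z/27\Z$.
\end{tm}

The proof in \cite{cdkn} (we refer to the arXiv version) combines Mazur's torsion theorem with several other classifications: of rational isogenies (Mazur, Kenku), of the degrees of torsion points (Gonz\'alez-Jim\'enez and Najman), and of torsion over quadratic fields, cubic fields and $\Q^{\mathrm{ab}}$ (Kamienny, Kenku and Momose, Najman, Chou). It also uses Greenberg's theorem on $5$-adic images and Fujita's theorem \cite{fujita} on $2$-primary torsion. The remaining cases are settled by machine computations with division polynomials and six modular curves, two of them of genus $2$.

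Recently Ozeki and Yoshida \cite[Theorem 1.2]{oy} proved by local methods a result on abelian varieties which gives Theorem \ref{bigp} for $p\geq11$, and which rules out growth when $E$ is semistable at an odd $p$. It does not cover $p=2$, or additive reduction at $p=3,5,7$. For those cases we know of no complete treatment other than \cite{cdkn}.

Of the results just mentioned we use only Mazur's torsion theorem. Most of the others are replaced by two local observations. Total ramification at $p$ controls all the prime-to-$p$ torsion at once (Lemma \ref{atp}). For odd $p$, the $p$-primary torsion is described by a single character of $\Gamma$, which the Frobenius traces at small primes determine (Lemma \ref{away}). For $p=2$ we need in addition that three elliptic curves have rank $0$ over $\Q(\sqrt2)$, and we check this by hand.

Neither local observation is new in itself. The tameness argument in Lemma \ref{atp} is also used in \cite[\S2]{oy}, and the bound in that lemma is a standard one, see \cite[\S2.1]{clark}. Lemma \ref{away} is the congruence for isogeny characters used by Serre \cite{serre72} and Mazur \cite{mazur78}. Other borrowed ideas are credited where they appear.

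\begin{remark}
The list \eqref{list} is closed under taking subgroups, so Theorem \ref{p2} implies Mazur's theorem. This input therefore cannot be avoided. Our proof of Theorem \ref{bigp} does not use it.
\end{remark}

\section{Notation and auxiliary results}

Throughout, $E$ is an elliptic curve over $\Q$, and we use the following notation.
\begin{itemize}
\item $K=\Q_{\infty,p}$, and $\sigma$ is a topological generator of $\Gamma$. ``Rational'' always means defined over $\Q$.
\item $T=E(K)_\tors$, and $T'$ is its prime-to-$p$ part. We do not assume that $T$ is finite.
\item A character of $\Gamma$ is also regarded as a character of $\Z_p^\times$.
\item For a prime $\ell$ we put $t_\ell=\ell+1-|E(\F_\ell)|$ if $E$ has good reduction at $\ell$. We put $t_\ell=\ell+1$ if the reduction is split multiplicative, and $t_\ell=-\ell-1$ if it is nonsplit multiplicative. Thus
\begin{equation}\label{bound}
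|t_\ell|\leq\ell+1,
\end{equation}
with equality exactly in the multiplicative cases.
\end{itemize}

Since $K$ is real, $T\subseteq E(\mathbb R)_\tors$ embeds in $\Z/2\Z\oplus\Q/\Z$. In particular, $T[n]$ is a $\Gamma$-stable cyclic group for every odd $n$.

\begin{tm}[Mazur {\cite[Theorem 8]{mazur77}}]\label{mazur}
The group $E(\Q)_\tors$ is one of the groups in \eqref{list}.
\end{tm}

We need the following standard facts about reduction. For (a) and (b) see \cite[Chapters V and VII]{aec}, for (c) see \cite[\S5.6]{serre72}, and for (d) see \cite[Chapter V]{ataec}.

\begin{proposition}\label{facts}
Let $L/\Q_\ell$ be a finite extension, and let $n$ be prime to $\ell$.
\begin{enumerate}
\item[(a)] If $E/L$ has good reduction, then $E[n]$ is unramified over $L$ and reduction is injective on it. If $L=\Q_\ell$, Frobenius acts on $E[n]$ with trace $t_\ell$ and determinant $\ell$.
\item[(b)] If $E/L$ has additive reduction, then $|E(L)[n]|\leq4$, and the reduction stays additive over unramified extensions of $L$.
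\item[(c)] If $E$ has potentially good reduction at $\ell$, then inertia at $\ell$ acts on $E[n]$ through a group of order dividing $24$.
\item[(d)] Otherwise $E/\Q_\ell$ is the twist of a Tate curve $\mathbb G_m/q^{\Z}$ by a character $\delta$ with $\delta^2=1$. The character $\delta$ is unramified exactly when the reduction is multiplicative, and trivial exactly when it is split multiplicative.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{atp}\leavevmode
\begin{enumerate}
\item[(a)] If $E$ has potentially good reduction at $p$, then $|T'|\leq2p+1$. If moreover $p\geq5$, then $T'$ is rational.
\item[(b)] Otherwise $\sigma$ acts on $T'$ as $1$ or as $-1$. If moreover $p$ is odd, then $T'$ is rational.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n$ be prime to $p$. Since $K/\Q$ is pro-$p$ and totally ramified at $p$, the wild inertia group $W$ at $p$ maps onto $\Gamma$.

(a) The group $T[n]$ is defined over some $\Q_{m,p}$, whose completion at $p$ has residue field $\F_p$. There $E$ has good or additive reduction. An elliptic curve over $\F_p$ has at most $2p+1$ points, so $|T[n]|\leq2p+1$ by Proposition \ref{facts}(a),(b). If $p\geq5$, the pro-$p$ group $W$ acts trivially on $E[n]$ by Proposition \ref{facts}(c).

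(b) The $n$-torsion of the Tate curve is defined over the tamely ramified field $\Q_p(\zeta_n,q^{1/n})$. Hence $W$ acts on $E[n]$ through $\delta$, which is trivial on $W$ if $p$ is odd.
\end{proof}

\begin{lemma}\label{away}
Let $C\subseteq T$ be a $\Gamma$-stable cyclic group of order $n\geq5$, on which $\Gamma$ acts through $\chi\colon\Gamma\to(\Z/n\Z)^\times$. Then $E$ is semistable at every prime $\ell\nmid pn$, and
\begin{equation}\label{trace}
t_\ell\equiv\chi(\ell)+\ell\chi(\ell)^{-1}\pmod n .
\end{equation}
\end{lemma}

\begin{proof}
The points of $C$ are defined over an unramified extension of $\Q_\ell$, so Proposition \ref{facts}(b) excludes additive reduction. By parts (a) and (d), any Frobenius element at $\ell$ acts on $E[n]$ with characteristic polynomial $X^2-t_\ell X+\ell$. It acts on $C$ as $\chi(\ell)$, which is therefore a root of this polynomial modulo $n$.
\end{proof}

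\section{Proof of Theorem \ref{bigp}}

Let $p\geq5$. The group $T'$ is rational by Lemma \ref{atp}. So let $C\subseteq T$ be cyclic of order $n=p^k>1$. Then $C=T[n]$ is $\Gamma$-stable, and we must show that its character $\chi$ is trivial.

As $\Gamma$ is pro-$p$, we have $\chi\equiv1\pmod p$. Let $\ell<p$ be a prime. Then \eqref{trace} gives
\begin{equation}\label{split}
t_\ell\equiv\ell+1\pmod p,\qquad\text{and}\qquad t_\ell=\ell+1\ \Longrightarrow\ \chi(\ell)=1 .
\end{equation}
Indeed, if $t_\ell=\ell+1$ then $(\chi(\ell)-1)(\chi(\ell)-\ell)=0$, and the second factor is a unit.

Suppose that $p\geq7$. Let $N$ be whichever of $p\pm1$ is divisible by $4$. Its class generates $\Gamma$ topologically, because $1\pm p$ generates $1+p\Z_p$. Every prime $\ell\mid N$ is at most $(p+1)/4$, so
\[
0\leq\ell+1-t_\ell\leq2\ell+2<p .
\]
By \eqref{split} we get $t_\ell=\ell+1$ and $\chi(\ell)=1$. Hence $\chi(N)=1$, and $\chi$ is trivial.

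Suppose that $p=5$ and $\chi\neq1$, so that $25\mid n$. Both $2$ and $3$ are primitive roots modulo $25$, so each generates $\Gamma$ and neither lies in $\ker\chi$. Now \eqref{bound} and \eqref{split} force $t_2=-2$ and $t_3=-1$. Writing $\chi(\ell)\equiv1+5u_\ell\pmod{25}$, we get from \eqref{trace} that
\[
t_\ell\equiv\ell+1-5(\ell-1)u_\ell\pmod{25},
\]
whence $u_2\equiv1$ and $u_3\equiv3\pmod5$. On the other hand $2^3\cdot3\equiv-1\pmod{25}$ is a fifth power in $\Z_5^\times$, so $3u_2+u_3\equiv0\pmod5$. This is a contradiction. \qed

\section{Proof of Theorem \ref{p2}}

Let $p=2$ and $F=\Q_{1,2}=\Q(\sqrt2)$. We show here that $T$ is in the list \eqref{list}. That every group in the list occurs is shown in Section \ref{examples}.

A rational number is a square in $K$ if and only if it is a rational square or twice one. Replacing $E$ by its quadratic twist by $2$ preserves the group $T$ and changes the sign of the action of $\sigma$.

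\begin{lemma}\label{odd}
Either $|T'|\in\{1,3,5\}$, or $T$ is cyclic of order $7$ or $9$.
\end{lemma}

\begin{proof}
Suppose that $|T'|>5$. By Lemma \ref{atp} we may assume, after twisting by $2$ if necessary, that $T'$ is rational. By Theorem \ref{mazur}, $T'$ is cyclic of order $7$ or $9$ and $E(\Q)[2]=0$. An irreducible cubic over $\Q$ has no root in $K$, so $T[2]=0$.
\end{proof}

For points of even order we use the curves
\[
E_{a,b}\colon\ y^2=x(x^2+ax+b),\qquad b(a^2-4b)\neq0 .
\]
The quotient of $E_{a,b}$ by $\langle(0,0)\rangle$ is $E_{a',b'}$, where $(a',b')=(-2a,\,a^2-4b)$. For a point $Q=(x,y)$ of $E_{a,b}$ with $y\neq0$ we have
\begin{equation}\label{double}
x(2Q)=\Bigl(\frac{x^2-b}{2y}\Bigr)^2 .
\end{equation}

In the next lemma, (a) is Fermat's theorem that $1$ and $2$ are not congruent numbers. The curve in (b) is isogenous to $X_1(2,12)$ and the curve in (c) is $X_1(2,10)$; for their points over quadratic fields compare \cite{kn}. One descent proves all three statements.

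\begin{lemma}\label{descent}\leavevmode
\begin{enumerate}
\item[(a)] For $x\in\Q$, the number $x(x^2-1)$ is not a nonzero square in $K$.
\item[(b)] For $x\in\Q$, the number $x(x-1)(x-9)$ is not a nonzero square in $K$.
\item[(c)] If $x\in F$ and $x(x^2+x-1)$ is a square in $F$, then $x\in\{0,\pm1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We recall descent by $2$-isogeny \cite[Chapter III]{st}. For $a,b\in\Z$, let $S_{a,b}$ be the set of squarefree divisors $e$ of $b$, of either sign, such that $eu^4+au^2v^2+(b/e)v^4$ is a square for some coprime integers $u,v$. It is a group modulo squares, and the rank $r$ of $E_{a,b}(\Q)$ satisfies $2^{r+2}=|S_{a,b}|\,|S_{a',b'}|$. If $a^2<4b$, then $e$ must be positive. This gives the following bounds.
\[
\begin{array}{|c|c|c|c|}
\hline
(a,b)&(a',b')&S_{a,b}\subseteq&S_{a',b'}\subseteq\\ \hline
(0,-1)&(0,4)&\langle-1\rangle&\langle2\rangle\\
(0,1)&(0,-4)&\{1\}&\langle-1,2\rangle\\
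(1,-1)&(-2,5)&\langle-1\rangle&\langle5\rangle\\
(-1,1)&(2,-3)&\{1\}&\langle-1,3\rangle\\ \hline
(2,-4)&(-4,20)&\langle-1,2\rangle&\langle2,5\rangle\\
(-2,4)&(4,-12)&\langle2\rangle&\langle-1,2,3\rangle\\ \hline
\end{array}
\]
The four inclusions in the last two rows are strict. Indeed, the values $e=2,2,2,-1$ give the forms
\begin{gather*}
2(u^4+u^2v^2-v^4),\qquad 2(u^2-v^2)^2+8v^4,\\
2(u^4-u^2v^2+v^4),\qquad -u^4+4u^2v^2+12v^4,
\end{gather*}
whose values at coprime $u,v$ are $2$ or $3$ modulo $4$, or $8$ or $12$ modulo $16$. So every curve in the table has rank $0$ over $\Q$.

The twist of $E_{a,b}$ by $2$ is $E_{2a,4b}$. Hence $E_{0,-1}$, $E_{1,-1}$ and $E_{2,-3}$ have rank $0$ over $F$. So does $E_{-10,9}$, since it is isogenous to $E_{5,4}$, which is obtained from $E_{2,-3}$ by translating $x$. The groups of $F$-points on the curves in (a), (b), (c) are therefore finite. As $7$ splits in $F$, they inject into the groups of $\F_7$-points \cite[VII.3]{aec}, which have orders $8$, $8$ and $6$.

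This proves (c), because $O$ and the points with $x=0,\pm1$ already make six. It also shows that for $d=1,2$ the rational points of
\[
y^2=x(x-d)(x+d)\qquad\text{and}\qquad y^2=x(x-d)(x-9d)
\]
form $2$-groups. A rational point of order $4$ would require a root $e_1$ of the cubic whose differences $e_1-e_2$, $e_1-e_3$ with the other roots are both squares \cite[X.1.4]{aec}. Then $e_1$ is the largest root, and the differences are $d,2d$ or $8d,9d$, which is impossible. So all affine rational points have $y=0$, which proves (a) and (b).
\end{proof}

The twisting step in the next proof is taken from \cite[\S4]{cdkn}.

\begin{lemma}\label{210}
The group $T$ does not contain $\Z/2\Z\oplus\Z/10\Z$.
\end{lemma}

\begin{proof}
Suppose it does. Then $\sigma^2$, which generates $\Gal(K/F)$, acts trivially on $E[2]$ and as $\pm1$ on $T[5]$. So $E$ or a quadratic twist of $E$ over $F$ has $\Z/2\Z\oplus\Z/10\Z$ among its $F$-points. By Kubert's parametrization \cite[Table 3]{kubert}, an elliptic curve over $F$ with an $F$-point of order $10$ has a model with discriminant
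\[
\Delta=\frac{t^{10}(t-1)^{10}(2t-1)^5(4t^2-2t-1)}{(t^2-3t+1)^{10}},\qquad t\in F .
\]
As the $2$-torsion is defined over $F$, the number $\Delta$ is a square in $F$. Hence so is $x(x^2+x-1)$, where $x=2t-1$. Lemma \ref{descent}(c) gives $t\in\{0,\frac12,1\}$, and then $\Delta=0$.
\end{proof}

Suppose that $T$ has a point $R$ of order $4$. Then $2R$ is the only nonzero element of $2T[4]$, so it is rational. By \eqref{double} we may therefore write
\begin{equation}\label{model}
E=E_{a,b},\qquad a,b\in\Q,\qquad 2R=(0,0),\qquad b=x(R)^2 .
\end{equation}
We are still free to scale $x$ by a nonzero rational square.

\begin{lemma}\label{212}
The group $T$ contains none of $\Z/2\Z\oplus\Z/12\Z$, $\Z/20\Z$ and $\Z/24\Z$.
\end{lemma}

\begin{proof}
Suppose that $T\supseteq\Z/2\Z\oplus\Z/12\Z$. After twisting by $2$ if necessary, $E$ has a rational point $Q$ of order $3$. Take the model \eqref{model}. By \eqref{double}, $x(Q)=x(2Q)$ is a nonzero rational square, so we may assume that $x(Q)=1$. If $y=mx+h$ is the tangent at $Q$, then
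\[
x^3+ax^2+bx-(mx+h)^2=(x-1)^3 .
\]
Thus $h^2=1$, and replacing $Q$ by $-Q$ if necessary we get $h=1$, $a=m^2-3$ and $b=2m+3$. It follows that
\[
a^2-4b=(m+1)^3(m-3)=\tfrac1{16}(b-1)^3(b-9).
\]
This is a nonzero square in $K$ because $E[2]\subseteq T$, and so is $b$ by \eqref{model}. This contradicts Lemma \ref{descent}(b).

Now suppose that $T$ has a point $P$ of order $4n$, with $n=5$ or $6$. Take the model \eqref{model} with $R=nP$. The image of $P$ on $E_{a',b'}$ has order $2n$. Also $E_{a',b'}[2]$ is defined over $K$, since $(a')^2-4b'=16b$ is a square in $K$. So $E_{a',b'}(K)$ contains $\Z/2\Z\oplus\Z/2n\Z$, which we have excluded.
\end{proof}

The following result is due to Fujita \cite{fujita}. We deduce it from Fermat's theorem.

\begin{lemma}\label{16}
The group $T$ has no point of order $16$.
\end{lemma}

\begin{proof}
Let $P\in T$ have order $16$. The group $\langle4P\rangle=4T[16]$ is $\Gamma$-stable, so after twisting by $2$ if necessary, $R=4P$ is rational. Take the model \eqref{model} and put $c=x(R)$. Since $y(R)^2=c^2(a+2c)$, we may scale so that $a+2c=1$. Then
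\[
E\colon\ y^2=x(x-c)^2+x^2,\qquad 4c\in\Q\smallsetminus\{0,1\}.
\]
For $Q=(x,y)$ with $y\neq0$ put $s=s(Q)=y/x$. The equation of $E$ and \eqref{double} become
\begin{equation}\label{halve}
s^2-1=\frac{(x-c)^2}{x},\qquad (s^2-1)(s^2-1+4c)=4s^2\,x(2Q).
\end{equation}

By \eqref{double}, $x(2P)=r^2$ with $r\in K^\times$. Put $w=r-c/r$ and $z=\pm s(2P)$. For $Q=2P$, the equations \eqref{halve} say that $z^2=1+w^2$ and $w^4=4c$. Hence $r^2-wr-w^4/4=0$, and we can choose the sign of $z$ so that $2r=w(1+z)$. For $Q=P$, the second equation in \eqref{halve} is a quadratic in $s^2$ with roots
\[
1+2(r^2-c)\pm2rz=1+2r(w\pm z).
\]
After replacing $(r,w)$ by $(-r,-w)$ if necessary, $s=s(P)$ satisfies $s^2=1+w(1+z)(w+z)$. Since $1=(z-w)(z+w)$, we have found $s,z,w\in K^\times$ with
\begin{equation}\label{X16}
s^2=z(z+w)(1+w),\qquad z^2=1+w^2,\qquad w^4\in\Q\smallsetminus\{0,1\}.
\end{equation}
(In terms of $X=z+w$ this is the familiar model $Y^2=X(X^2+1)(X^2+2X-1)$ of $X_1(16)$.) As $K$ is real, $\sigma w=\pm w$. So $w^2$ and $z^2$ are rational, and $\sigma z=\pm z$.

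\emph{Case 1: $\sigma w=-w$.} The product of $z(z+w)$ with its image under $\sigma$ is $z^2$ or $z^2(z+w)^2$. Multiplying the first equation of \eqref{X16} by its conjugate, we see that $1-w^2$ is a square in $K$. So for $x=-w^2$ the number $x(x^2-1)=w^2z^2(1-w^2)$ is a nonzero square in $K$, contrary to Lemma \ref{descent}(a).

\emph{Case 2: $w\in\Q$.} Let $v$ be an extension to $K$ of the $\ell$-adic valuation, for an odd prime $\ell$. Its value group is $\Z$. We claim that $v(z)$ and $v(1+w)$ are even.

If $v(w)\geq0$, then $z+w$ is a unit. At least one of $z$ and $1+w$ is also a unit, because $z^2-(w+1)(w-1)=2$. The claim then follows from \eqref{X16}. If $v(w)=-k<0$, then $v(z)=v(1+w)=-k$. The numbers $z\pm w$ have product $1$ and sum $2z$, so $v(z+w)=\pm k$. Now \eqref{X16} shows that $k$ is even, which proves the claim.

Either $z\in\Q$ or $z\in\sqrt2\,\Q$. Put $x=|z|$ or $x=|\sqrt2\,z/(1+w)|$ accordingly. Then $x$ is a positive rational number with even valuation at every odd prime, so it is a square in $K$. Moreover $x^2-1$ equals $w^2$ or $(1-w)^2/(1+w)^2$, a nonzero square in $K$. This again contradicts Lemma \ref{descent}(a).
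\end{proof}

By Lemma \ref{16}, the $2$-primary part of $T$ embeds in $\Z/2\Z\oplus\Z/8\Z$. By Lemmas \ref{210} and \ref{212}, it has order at most $4$ if $|T'|=3$, and at most $2$ if $|T'|=5$. With Lemma \ref{odd}, this shows that $T$ is in the list \eqref{list}. \qed

\section{Proof of Theorem \ref{p3}}

Let $p=3$. Again we show that $T$ is one of the stated groups, and leave their occurrence to Section \ref{examples}. The group $T[3]$ has order at most $3$, so the pro-$3$ group $\Gamma$ acts trivially on it. Since $2$ generates $\Z_3^\times$ topologically, it is inert in $K$, and a character of $\Z_3^\times$ is determined by its value at $2$.

\begin{lemma}\label{prime3}
Either $T'$ is rational, or $T'$ is isomorphic to $\Z/2\Z\oplus\Z/2\Z$ or $\Z/7\Z$.
\end{lemma}

\begin{proof}
If $T'$ is not rational, then $|T'|\leq7$ by Lemma \ref{atp}, and $T'$ has an automorphism of order $3$. These are the only two such groups of order prime to $3$.
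\end{proof}

\begin{lemma}\label{nine}
Suppose that $T$ has a point of order $n=3^k\geq9$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $t_2=\pm3$, $n=9$ and $E(\Q)[2]=0$. If $t_2=3$, then $T[9]$ is rational.
\item[(b)] $t_2=0$ and $n\leq27$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ be the character of $C=T[n]$. Let $\varepsilon$ be the cyclotomic character modulo $n$ and $\omega$ the quadratic character of $\Q(\sqrt{-3})$, so that $\varepsilon\omega(2)=-2$. Since $\chi\equiv1\pmod3$, \eqref{bound} and \eqref{trace} give $t_2\in\{3,-3,0\}$.

If $t_2=3$, then $(\chi(2)-1)(\chi(2)-2)=0$. So $\chi(2)=1$, and $C$ is rational.

If $t_2=-3$, then $(\chi(2)+1)(\chi(2)+2)=0$. So $\chi(2)=-2$ and $\chi=\varepsilon\omega$. By the Weil pairing, Galois acts on the cyclic subgroup $E[n]/C$ of $E/C$ through $\varepsilon\chi^{-1}=\omega$. Hence the twist of $E/C$ by $-3$ has a rational point of order $n$, and its $2$-torsion is isomorphic to $E[2]$ as a Galois module. In both cases (a) follows from Theorem \ref{mazur}.

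If $t_2=0$, then $\chi(2)^2=-2$, so $\chi^2=\varepsilon\omega$ and $\chi(7)^2=7$. By \eqref{trace} we have $t_7\equiv2\chi(7)$, and so $t_7^2\equiv28\pmod n$. Since $|t_7|\leq8$, we have $0<|t_7^2-28|<81$. Thus $n\leq27$.
\end{proof}

\begin{lemma}\label{18}
The group $T$ has no point of order $18$.
\end{lemma}

\begin{proof}
Suppose it has. Let $f=4x^3+b_2x^2+2b_4x+b_6\in\Z[x]$ be the $2$-division polynomial of a minimal model of $E$. It has a root in $K$.

In case (a) of Lemma \ref{nine}, $f$ is irreducible over $\Q$, so it defines $\Q_{1,3}$. As $2$ is inert in this field, $f$ has no root in $\Q_2$. But $E/\Q_2$ is a twist of a Tate curve as in Proposition \ref{facts}(d), and $-1\in\mathbb G_m$ gives a point of order $2$ in $E(\Q_2)$.

In case (b), $E$ has good reduction at $2$ and $|E(\F_2)|=3$. The reduction has no point of order $2$ over $\overline{\F}_2$, since such a point would be unique and hence defined over $\F_2$. So all three roots of $f$ have negative valuation for a $2$-adic valuation $v$ with $v(2)=1$. The sum of the three valuations is $v(b_6/4)\geq-2$, so each lies strictly between $-2$ and $0$. But a point $(x,y)\in E(K)$ with $v(x)<0$ satisfies $3v(x)=2v(y)$. Since $v(K^\times)=\Z$, this makes $v(x)$ an even integer, a contradiction.
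\end{proof}

\begin{lemma}\label{63}
The group $T$ has no point of order $63$.
\end{lemma}

\begin{proof}
Suppose it has, and let $\psi$ be the character of $T[7]$, so that $\psi^3=1$. It is nontrivial, since otherwise $E$ would have a rational point of order $21$. So $\psi(2)=2$ or $4$, and \eqref{trace} gives $t_2\equiv3$ or $1\pmod7$ respectively. By Lemma \ref{nine} we must have $t_2=3$ and $\psi(2)=2$, and $T[9]$ is rational.

As $10$ is a cube in $\Z_3^\times$, we have $\psi(5)=\psi(2)^{-1}=4$. Applying \eqref{trace} to $T[7]$ and to $T[9]$ gives $t_5\equiv0\pmod7$ and $t_5\equiv6\pmod9$. This is incompatible with $|t_5|\leq6$.
\end{proof}

If $T$ has no point of order $9$, then $T=T[3]\oplus T'$. By Lemma \ref{prime3}, either $T$ is rational, and so in the list \eqref{list}, or it is one of $\Z/2\Z\oplus\Z/2\Z$, $\Z/2\Z\oplus\Z/6\Z$, $\Z/7\Z$ and $\Z/21\Z$.

If $T$ has a point of order $9$, then $T'$ has no point of order $2$ or $7$, by Lemmas \ref{18} and \ref{63}. So $T[3]\oplus T'$ is rational by Lemma \ref{prime3}, and has odd order. Theorem \ref{mazur} forces $T'=0$, and then $T\simeq\Z/9\Z$ or $\Z/27\Z$ by Lemma \ref{nine}. \qed

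\section{Examples}\label{examples}

We finish the proofs of Theorems \ref{p2} and \ref{p3} by realizing every group. Hilbert's irreducibility theorem is used for a similar purpose in \cite[\S6]{cdkn}.

\begin{proposition}
Let $p\in\{2,3\}$ and let $G$ be in the list \eqref{list}. Then $T\simeq G$ for some $E/\Q$.
\end{proposition}

\begin{proof}
We have shown that $T$ lies in a finite list $\mathcal L$ of finite groups, namely that of Theorem \ref{p2} or \ref{p3}. Their automorphisms have bounded order, so there is a layer $L=\Q_{m,p}$ such that $T\subseteq E(L)$ for every $E/\Q$.

For $H\in\mathcal L$, let $Y_H$ be the modular curve $Y_1(N)$ or $Y_1(2,2N)$ that classifies elliptic curves with an embedding of $H$. It is geometrically irreducible. For $H=\Z/N\Z$ its degree over the $j$-line is $1$ if $N=1$, is $3$ if $N=2$, and is $\frac12N^2\prod_{\ell\mid N}(1-\ell^{-2})$ otherwise. The degree for $\Z/2\Z\oplus\Z/2N\Z$ is twice that for $\Z/2N\Z$. So each of the finitely many non-surjective embeddings $G\to H$ with $H\in\mathcal L$ induces a map $Y_H\to Y_G$ of degree at least $2$.

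The curve $Y_G$ is an open subset of $\mathbb P^1_\Q$, and all but finitely many of its rational points come from curves $E/\Q$ with an embedding $G\to E(\Q)$ \cite[Table 3]{kubert}. The images of the sets $Y_H(L)$ form a thin subset of $\mathbb P^1(L)$. By Hilbert's irreducibility theorem, such a set omits infinitely many points of $\mathbb P^1(\Q)$ \cite[Proposition 3.2.1 and Theorem 3.4.1]{topics}. A curve $E/\Q$ corresponding to an omitted point has $T\simeq G$.
\end{proof}

\begin{proposition}
For $p=3$, both $\Z/21\Z$ and $\Z/27\Z$ occur as $T$.
\end{proposition}

\begin{proof}
Both groups are maximal in the list of Theorem \ref{p3}, so it is enough to find points of orders $21$ and $27$. We use the same two curves as \cite{cdkn}.

The first is Najman's curve \cite{najman}
\[
y^2+xy+y=x^3-x^2-5x+5 .
\]
The line $y=2-2x$ meets it triply at $(1,0)$, so this point has order $3$. Write $\Q_{1,3}=\Q(\theta)$ with $\theta^3-3\theta+1=0$. Its Galois group is generated by $\tau\colon\theta\mapsto\theta^2-2$. The point $P=(\theta+1,\theta-1)$, a conjugate of which appears in \cite[\S3]{xy}, lies on the curve. The tangent at $P$ has slope $\theta^2+\theta-2$, which gives $2P=(\theta^2-1,\theta^2-3)=\tau P$. Hence $8P=\tau^3P=P$, and $P$ has order $7$.

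The second is $y^2+y=x^3-30x+63$. It has discriminant $-3^5$, and its endomorphism ring is $\Z[(1+\sqrt{-27})/2]$ \cite[Appendix A, \S3]{ataec}. The endomorphism $\sqrt{-27}$ is not divisible by $3$ in this ring, and Galois preserves it up to sign. So its kernel is a Galois-stable cyclic group of order $27$, whose character is unramified outside $3$. Write this character as $\eta\psi$, where $\eta$ takes values in $\{\pm1\}$ and $\psi$ has $3$-power order. By the Kronecker--Weber theorem, $\psi$ factors through $\Gamma$. The twist of the curve by $\eta$ therefore has a point of order $27$ over $K$.
\end{proof}

\end{document}
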